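\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{mathpazo}
\usepackage{enumerate}

\def\Rcal{\mathcal{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\Hyp{\mathbb{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\vspace*{1cm}
\noindent{\bf\LARGE Harmonic diffeomorphisms and area growth: sharp Heinz and Bernstein theorems}

\vspace*{1cm}

{\small
\noindent{\bf Abstract}\hspace*{0.1cm} We find the optimal area growth under which harmonic diffeomorphisms preserve the conformal type, with no assumption on the curvature. Let $N$ be a complete surface of finite topology whose balls have area $V(r)$. If $\int^\infty r\,dr/V(r)=\infty$, then every Riemann surface admitting a harmonic diffeomorphism onto $N$ is parabolic and quasi-conformally equivalent to $N$. For any faster regular growth the type can change, in both directions. We also give a criterion for infinite topology. When the area growth is quadratic, the Hopf differential is meromorphic, and we prove a sharp bound for its poles. In particular, if $N$ is a complete plane with $\limsup V(r)/r^2<2$, then every harmonic diffeomorphism onto $N$ is conformal and every entire minimal or maximal graph over $N$ is a slice. The constant $2$ is optimal.

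\vspace*{0.1cm}

\noindent{\bf Keywords}\hspace*{0.1cm} Harmonic diffeomorphisms $\cdot$ Conformal type $\cdot$ Minimal and maximal graphs

\vspace*{0.1cm}

\noindent{\bf Mathematics Subject Class.}\hspace*{0.1cm} 53C43 $\cdot$ 58E20 $\cdot$ 30F20 $\cdot$ 53C42
}

\section{Introduction}\label{sec:intro}

By a theorem of Heinz \cite{He}, the unit disc $\D$ admits no harmonic diffeomorphism onto the Euclidean plane. Schoen \cite{Sc} extended this to complete targets of non-negative curvature, and Schoen and Yau \cite{SY} asked whether a harmonic diffeomorphism between two surfaces forces them to be quasi-conformally equivalent. In general it does not. Collin and Rosenberg \cite{CR} mapped $\C$ onto $\Hyp^2$ (see also \cite{GR,MRR}), and Alarc\'on and Souam \cite{AS} mapped circular domains onto spheres with at least two punctures. On the other hand, it is also shown in \cite{AS} that $\D$ cannot be mapped onto the once punctured round sphere.

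The problem is therefore to find which targets do determine the conformal type of the source. The strongest result known to us is due to Mazet, Rodr\'iguez and Rosenberg \cite{MRR}: the source is parabolic if the target is complete and the negative part of its curvature has integral $O(\log r)$ on balls of radius $r$. They conjectured that no harmonic diffeomorphism takes $\D$ onto a complete parabolic plane; the same question appears in \cite{FM}. Curvature is essential in the proofs in \cite{Sc,MRR}. They do not apply, for instance, to a non-flat doubly periodic metric on $\R^2$.

In this paper we show that curvature can be replaced by area, and we locate the exact threshold. All surfaces are smooth, connected and orientable, and a {\em plane} is a Riemannian surface diffeomorphic to $\R^2$. Given a complete non-compact surface $N$ and a point $p\in N$, let $B_r$ be the open ball of radius $r$ about $p$ and let $V(r)$ be its area. Let $\beta(r)$ be the least first Betti number of a compact connected subsurface of $N$ containing $B_r$. Our main result is:

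\begin{quote}
{\bf Theorem I.}
{\em Let $\phi:\Rcal\to N$ be a harmonic diffeomorphism from a Riemann surface onto a complete non-compact Riemannian surface.
\begin{enumerate}[{\rm (i)}]
\item If $\displaystyle\int_1^\infty\frac{r\,dr}{V(r)+r^2\beta(r)}=\infty$, then $\Rcal$ and $N$ are parabolic.
\item If $N$ has finite topology and $\displaystyle\int_1^\infty\frac{r\,dr}{V(r)}=\infty$, then $\Rcal$ is a finitely punctured compact Riemann surface, quasi-conformally equivalent to $N$.
\end{enumerate}}
\end{quote}

The hypotheses are invariant under bi-Lipschitz changes of the metric. They follow from the curvature hypotheses of \cite{Sc,MRR}; see Remark \ref{re:MRR}.

Heinz used his theorem to give a proof of Bernstein's. The corresponding rigidity statement also holds without curvature, and with a sharp constant. Put
\[
\Theta(N)=\limsup_{r\to\infty}\frac{V(r)}{r^2},
\]
so that $\Theta=\pi$ for the Euclidean plane.

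\begin{quote}
{\bf Theorem II.}
{\em Let $\phi:\Rcal\to N$ be as in Theorem I, with $N$ of finite topology and $\Theta(N)<\infty$. Then the Hopf differential $\Phi$ of $\phi$ extends meromorphically to the punctures of $\Rcal$, and the orders $n_1,\ldots,n_k$ of its poles satisfy
\[
\sum_{i=1}^k\max\{n_i-2,0\}\leq\Theta(N).
\]
In particular, if $N$ is a plane then $\Rcal=\C$, and either $\phi$ is conformal or $\Phi$ is a polynomial differential of degree at most $\Theta(N)-2$.}
\end{quote}

Conformal maps are allowed here to reverse orientation. As a consequence, entire minimal graphs in $N\times\R$ and entire maximal graphs in the Lorentzian product $N\times\R_1$ are slices whenever $N$ is a complete plane with $\Theta(N)<2$ (Corollary \ref{co:bernstein}). The Bernstein theorems of Rosenberg \cite{Ro} and Albujer and Al\'ias \cite{AA} for these products assume non-negative curvature. For targets of negative curvature, polynomial Hopf differentials were studied by Han, Tam, Treibergs and Wan \cite{HTTW}.

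The growth condition in Theorem I-(ii) and the constant in Theorem II are optimal, and the topological term in Theorem I-(i) cannot be omitted:

\begin{quote}
{\bf Theorem III.}
{\em
\begin{enumerate}[{\rm (i)}]
\item Let $v:[1,\infty)\to(0,\infty)$ be such that $v(r)/r^2$ is non-decreasing and $\int_1^\infty r\,dr/v(r)<\infty$. Then there are complete planes $N_1$, $N_2$ with $V(r)=O(v(r))$, $N_1$ hyperbolic and $N_2$ parabolic, and harmonic diffeomorphisms $\C\to N_1$ and $\D\to N_2$.
\item For every integer $q\geq2$ there are a complete plane $N$ with $\Theta(N)=q$ and a harmonic diffeomorphism $\C\to N$ with Hopf differential $z^{q-2}dz^2$.
\item There is a harmonic diffeomorphism from a hyperbolic Riemann surface onto a complete surface of finite area.
\end{enumerate}}
\end{quote}

Thus the question of Schoen and Yau has an affirmative answer for planes with area growth $r^2\log r$, and a negative one for area growth $r^2(\log r)^{1+\epsilon}$. In particular the conjecture in \cite{MRR} needs a growth hypothesis. We do not claim that the rate allowed for $\beta$ is optimal, nor that our conditions are necessary for an individual metric.

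Following Schoen \cite{Sc}, we prove Theorem I by studying a complete conformal metric on $\Rcal$ which dominates the pull-back of the metric of $N$. We estimate its area instead of its curvature. When $\phi$ is the projection of a minimal graph, such an estimate is a classical consequence of the boundedness of the flux. A general harmonic diffeomorphism only gives a multivalued graph, whose height is a measured foliation; this point of view is due to Wolf \cite{Wo}. The new ingredient is Proposition \ref{pro:area}, which bounds the area of the Hopf differential by counting the ways in which a trajectory can leave a disc. It also extends the non-existence theorem of \cite{AS} to every metric on the sphere (Corollary \ref{co:girth}).

The model for Theorem II is Ahlfors' length--area method \cite{Ah}. In our setting the extremal metrics are very far from conformal, and we obtain the sharp constant from an explicit calibration.

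Section \ref{sec:preli} collects the background. Theorems I, II and III are proved in Sections \ref{sec:thI}, \ref{sec:thII} and \ref{sec:thIII}, and Section \ref{sec:graphs} deals with minimal and maximal graphs.

\section{Preliminaries}\label{sec:preli}

Let $\phi:\Rcal\to N$ be a diffeomorphism from a Riemann surface onto a Riemannian surface. We identify $\Rcal$ with $N$ via $\phi$ and denote the metric by $g$. In a conformal parameter $z$ of $\Rcal$,
\[
g=\varphi\,dz^2+e\,|dz|^2+\overline{\varphi}\,d\overline z^2,\qquad e>2|\varphi|,
\]
and $\Phi=\varphi\,dz^2$ is the {\em Hopf differential} of $\phi$. The differential $\Phi$ is holomorphic if and only if the tension field of $\phi$ is orthogonal to the image of $d\phi$. Since $d\phi$ is onto, $\phi$ is harmonic if and only if $\Phi$ is holomorphic. The area density of $g$ is $\sqrt{e^2-4|\varphi|^2}$, and solving for $e$ gives:

\begin{claim}\label{cl:recipe}
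Given a holomorphic quadratic differential $\Phi$ and a smooth positive area form on $\Rcal$, there is a unique smooth metric $g$ with that area form such that ${\rm Id}:\Rcal\to(\Rcal,g)$ is harmonic with Hopf differential $\Phi$.
\end{claim}

Assume that $\Phi$ is holomorphic and not identically zero. Away from its zeros there are {\em natural parameters} $w=x+\imath y$ with $dw^2=4\Phi$, unique up to sign and translation. In them
\begin{equation}\label{eq:g}
g=b^2dx^2+a^2dy^2,\qquad a>0,\quad b=\sqrt{1+a^2}.
\end{equation}
We call $|dw|^2$ the {\em flat metric}, and write $|A|$ for the flat area of a set $A$. By a {\em trajectory} we always mean a vertical one, that is, a maximal arc along which $x$ is locally constant. The transverse measure $|dx|$ on curves is denoted by $\mu$. By \eqref{eq:g},
\begin{equation}\label{eq:lip}
\mu(c)\leq{\rm length}_g(c)\quad\text{for every curve } c.
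\end{equation}

We shall use the smooth conformal metric $\hat g=2e\,|dz|^2=(1+2a^2)|dw|^2$ on $\Rcal$. It satisfies
\begin{equation}\label{eq:hat}
\hat g\geq g,\qquad \hat g\geq|dw|^2,\qquad {\rm Area}_{\hat g}(A)\leq 2\,{\rm Area}_g(A)+|A|,
\end{equation}
the last inequality because $a^2\leq ab$.

We need two classical facts on quadratic differentials; see \cite[\S\S 7, 10, 14--16]{St}.
\begin{enumerate}[{\rm (Q1)}]
\item If $\Phi$ is holomorphic on a simply connected Riemann surface, then every arc of a trajectory minimizes the flat length among all paths with the same ends.
\item Any punctured neighborhood of a pole of order $n\geq3$ contains $n-2$ pairwise disjoint {\em half-planes}. These are sets which are closed in the punctured surface and are mapped homeomorphically onto $\{x\geq0\}$ by a natural parameter.
\end{enumerate}

An open surface is {\em parabolic} if every compact set has zero capacity, that is, if there are compactly supported Lipschitz functions equal to $1$ on it with arbitrarily small Dirichlet energy. Otherwise it is {\em hyperbolic}. A parabolic surface of finite topology is conformally a finitely punctured compact one. Finally, we use the following criterion \cite[\S 7]{Gr}.
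\begin{enumerate}[{\rm (P)}]
\item A complete surface with $\int_1^\infty r\,dr/V(r)=\infty$ is parabolic.
\end{enumerate}

\section{The area of the Hopf differential. Proof of Theorem I}\label{sec:thI}

Throughout this section $\Phi\not\equiv0$ is holomorphic on $\Rcal$, and subsurfaces have smooth non-empty boundary. A closed disc $D\subset\Rcal$ with smooth boundary is called {\em $r$-starlike} if it is the union of smooth arcs of flat length at most $r$, its {\em radii}, which join an interior point $p$ to the points of $\partial D$ and meet each other only at $p$.

\begin{proposition}\label{pro:area}
Let $D\subset\Omega\subset S$ be compact subsurfaces of $\Rcal$, each contained in the interior of the next. Assume that $D$ is an $r$-starlike disc and that $S$ is connected, with first Betti number $\beta_1$. Then
\[
|D|\leq r\,\mu(\partial\Omega)+12\,\beta_1r^2.
\]
\end{proposition}

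\begin{proof}
Let $\widetilde S$ be the universal covering of the interior of $S$. It is homeomorphic to $\R^2$. We identify $D$ with one of its lifts, so the other lifts are the pairwise disjoint discs $\gamma D$, $\gamma\in\pi_1(S)-\{1\}$.

Only countably many trajectories run into a zero of $\Phi$. By Sard's theorem, those tangent somewhere to a given smooth curve form a null set. We therefore discard the trajectories which run into a zero or are tangent to a lift of $\partial D\cup\partial\Omega$. We shall use repeatedly that sliding along trajectories preserves $\mu$.

By (Q1), two points of $D$ on the same trajectory of $\widetilde S$ bound an arc of it of flat length at most $2r$. So every trajectory that meets $D$ has a first and a last point in $D$, and the arc between them has length at most $2r$. Let $E\subset\partial D$ be the set of all these first and last points. Each trajectory through $D$ contributes two points to $E$, and Fubini's theorem gives
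\begin{equation}\label{eq:E}
|D|\leq r\,\mu(E).
\end{equation}

For $e\in E$ let $\ell_e$ be the half-trajectory issuing from $e$ which never meets $D$ again. The curves $\ell_e$ are pairwise disjoint. Let $\alpha_e$ be the initial arc of $\ell_e$, up to the first time it meets a lift of $\partial\Omega\cup\partial D$. The projections of the $\alpha_e$ to $S$ are simple arcs in $\Omega$, and any two of them are disjoint or coincide with opposite orientations. Since $|\Omega|<\infty$, almost every $\alpha_e$ has finite length. Hence, up to a null set,
\[
E=E_0\cup\bigcup_{\gamma\neq1}E_\gamma,
\]
where $e\in E_0$ if $\alpha_e$ ends on a lift of $\partial\Omega$, and $e\in E_\gamma$ if it ends on $\gamma D$. Sliding along the projected arcs maps $E_0$ injectively into $\partial\Omega$, so
\begin{equation}\label{eq:E0}
\mu(E_0)\leq\mu(\partial\Omega).
\end{equation}

\begin{claim}\label{cl:count}
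At most $6\beta_1$ of the sets $E_\gamma$ are non-empty.
\end{claim}

This is the usual count of disjoint loops. Take $m\geq1$ distinct pairs $\{\gamma,\gamma^{-1}\}$ for which $E_\gamma\cup E_{\gamma^{-1}}\neq\emptyset$, and choose one arc $\alpha_e$ for each pair. Project the arcs to $S$ and collapse $D$ to a point. We get an embedded graph with one vertex and $m$ loops. No loop is contractible, and no loop is homotopic to another one or to its inverse. So each face which is a disc has at least three sides, and there are at most $2m/3$ such faces. The other faces have non-positive Euler characteristic. Therefore
\[
1-\beta_1=\chi(S)\leq1-m+\tfrac23m,
\]
that is, $m\leq3\beta_1$. This proves Claim \ref{cl:count}.

\begin{claim}\label{cl:band}
$\mu(E_\gamma)\leq2r$ for every $\gamma\neq1$.
\end{claim}

For $e\in E_\gamma$ let $c_e$ be the simple arc from $p$ to $\gamma p$ made of a radius of $D$, the arc $\alpha_e$ and a radius of $\gamma D$. These arcs meet only at their ends. Two of them, $c_e$ and $c_{e'}$, bound a compact disc $\Delta\subset\widetilde S$. Let $J$ be the arc of $\partial D$ with ends $e$, $e'$ which lies in $\Delta$.

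Take $f\in J\cap E_\gamma$ which is not on the trajectories through $e$ and $e'$. This excludes at most four points. By (Q1), $\ell_f$ is not contained in the compact set $\Delta$, so it has a first point on $\partial\Delta$. This point is not on $\alpha_e\cup\alpha_{e'}$, and it is not in $D$ by the definition of $\ell_f$. Hence it lies on one of the two radii of $\gamma D$ contained in $\partial\Delta$. Since the $\ell_f$ are disjoint, we obtain
\begin{equation}\label{eq:J}
\mu(J\cap E_\gamma)\leq2r.
\end{equation}

We may assume that $E_\gamma$ is infinite; let $e_1,e_2,\ldots$ be dense in it. Among $c_{e_1},\ldots,c_{e_n}$ there are two which bound a disc containing all the others, namely those on the boundary of the unbounded face. The corresponding arcs $J_n\subset\partial D$ increase with $n$ and contain $e_1,\ldots,e_n$. So their union contains $E_\gamma$ except for at most two points, and Claim \ref{cl:band} follows from \eqref{eq:J}.

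Combining \eqref{eq:E}, \eqref{eq:E0} and the two claims proves the proposition.
\end{proof}

Assume now that $g$ is complete. By \eqref{eq:hat} so is $\hat g$. Let $\hat B_r\subset B_r$ be the $\hat g$-ball of radius $r$ about $p$, and let $\hat V(r)$ be its $\hat g$-area.

\begin{proposition}\label{pro:growth}
$\hat V(r)\leq7\,V(2r)+12\,r^2\beta(2r)$ for every $r>0$.
\end{proposition}

\begin{proof}
Let $\rho={\rm dist}_g(p,\cdot)$. By \cite{GW} there is a smooth function $f$ with $|f-\rho|<r/8$ and $|\nabla f|_g\leq2$. The coarea formula and Sard's theorem give a regular value $t\in(5r/4,7r/4)$ such that $\{f=t\}$ has $g$-length at most $5V(2r)/r$. Put $\Omega=\{f\leq t\}$. Then $B_r$ lies in the interior of $\Omega$, $\Omega\subset B_{2r}$, and $\mu(\partial\Omega)\leq5V(2r)/r$ by \eqref{eq:lip}. Let $S\supset B_{2r}$ be a compact connected subsurface with first Betti number $\beta(2r)$.

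For a $\hat g$-unit vector $\theta$ at $p$ let $c(\theta)$ be the distance to the cut locus of $\hat g$ in the direction $\theta$. If $h$ is smooth and $0<h<\min\{r,c\}$, then
\[
D=\{\exp^{\hat g}_p(s\theta)\;|\;0\leq s\leq h(\theta)\}
\]
is a closed disc in $\hat B_r$, and it is $r$-starlike because $\hat g\geq|dw|^2$. Such discs exhaust $\hat B_r$ up to the cut locus, which is a null set. Proposition \ref{pro:area} gives
\[
|\hat B_r|\leq5V(2r)+12\,r^2\beta(2r),
\]
and we conclude by \eqref{eq:hat}.
\end{proof}

Let us prove Theorem I. Under the hypothesis of Item (i), $N$ is parabolic by (P). If $\Phi\equiv0$ there is nothing more to show. Otherwise Proposition \ref{pro:growth} gives $\int_1^\infty r\,dr/\hat V(r)=\infty$. Since $\hat g$ is a complete conformal metric on $\Rcal$, (P) shows that $\Rcal$ is parabolic.

In Item (ii), $\beta$ is bounded by a constant $\beta_0$. Put $t_j=4^j/V(2^j)$. As $V$ is non-decreasing, the hypothesis says that $\sum t_j=\infty$. Then also $\sum t_j/(1+\beta_0t_j)=\infty$, which implies the hypothesis of Item (i). So $\Rcal$ and $N$ are conformally compact surfaces with finitely many punctures. They have the same genus and the same number of punctures, hence they are quasi-conformally equivalent. Theorem I is proved.

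\begin{remark}\label{re:MRR}
Assume, as in \cite{MRR}, that $\int_{B_r}K^-\leq C\log(2+r)$, where $K^-$ is the negative part of the curvature. The length $L(r)$ of $\partial B_r$ satisfies the Fiala--Hartman inequality
\[
L(r_2)-L(r_1)\leq\int_{r_1}^{r_2}\Big(2\pi\chi(B_t)-\int_{B_t}K\Big)dt;
\]
see \cite[\S3]{MRR}. Since $\chi(B_t)\leq1$, we get $L(r)=O(r\log r)$ and $V(r)=O(r^2\log r)$. Since $L(2r)\geq0$, we also have $-\chi(B_t)=O(\log r)$ for a set of $t\in(r,2r)$ of positive measure, so $\beta(r)=O(\log r)$. Hence Theorem I contains the theorem of \cite{MRR} for surfaces without boundary.
\end{remark}

Proposition \ref{pro:area} does not require completeness, and it has the following further consequence.

\begin{corollary}\label{co:girth}
Let $N$ be a plane, not necessarily complete, in which every compact set is contained in discs with arbitrarily short boundary. Then every harmonic diffeomorphism onto $N$ is conformal.
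\end{corollary}

\begin{proof}
If $\Phi\not\equiv0$, let $D$ be a small round disc in a natural parameter, of radius $r$. Apply Proposition \ref{pro:area} with $\Omega$ and $S$ discs. By \eqref{eq:lip}, $\pi r^2\leq r\,{\rm length}_g(\partial\Omega)$, and the right-hand side can be made arbitrarily small.
\end{proof}

In particular, for {\em any} Riemannian metric on $\Sph^2$ there is no harmonic diffeomorphism $\D\to\Sph^2-\{p\}$. For the round metric this is \cite[Theorem I-(ii)]{AS}, which is proved there by means of surfaces of constant Gaussian curvature. The corollary also applies to the metrics $\lambda(|z|)^2|dz|^2$ on $\D$ with $\int_0^1\lambda=\infty$ and $\liminf_{t\to1}\lambda(t)=0$. These are complete planes of hyperbolic type which, unlike $\Hyp^2$, are not the image of $\C$ under any harmonic diffeomorphism.

\section{The poles of the Hopf differential. Proof of Theorem II}\label{sec:thII}

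In this section $N$ is complete and has finite topology, $\Theta=\Theta(N)<\infty$, and $\Phi\not\equiv0$. By Theorem I, $\Rcal$ is a finitely punctured compact surface. By Proposition \ref{pro:growth}, $\hat V(r)\leq Cr^2$ for $r\geq1$.

\begin{claim}\label{cl:mero}
$\Phi$ is meromorphic at every puncture.
\end{claim}

\begin{proof}
Let $z=e^{-\sigma+\imath\theta}$, $\sigma\geq0$, be a parameter centered at the puncture, and write $4\Phi=f(z)\,dz^2/z^2$. Let $\hat\rho$ be the $\hat g$-distance to $p$. For large $R$ put $u=\min\{\log(1+\hat\rho),\log R\}$. The Dirichlet energy of $u$ is at most
\[
\int_0^R\frac{d\hat V(r)}{(1+r)^2}\leq C_1\log R,
\]
and it is conformally invariant. Put $\epsilon=\pi/(4C_1)$ and $T=\epsilon\log R$. Below, $C$ denotes constants independent of $R$.

By the Cauchy--Schwarz inequality, the mean of $u$ on the circle of parameter $\sigma\leq2T$ is at most
\[
C+\Big(\frac{2T\,C_1\log R}{2\pi}\Big)^{1/2}=C+\frac12\log R.
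\]
Moreover, $\int u_\theta^2\,d\theta\leq2C_1/\epsilon$ for all $\sigma$ in a subset of $[T,2T]$ of measure at least $T/2$. On the corresponding circles the oscillation of $u$ is bounded independently of $R$. So for large $R$ we have $u<\log R$ on them, and they lie in $\hat B_R$.

The flat area form is $|f|\,d\sigma\,d\theta$, and $|\hat B_R|\leq\hat V(R)\leq Ce^{2T/\epsilon}$. Hence there is $\sigma\in[T,2T]$ with
\[
\int_0^{2\pi}|f(e^{-\sigma+\imath\theta})|\,d\theta\leq Ce^{2\sigma/\epsilon}.
\]
Let $R\to\infty$. By Cauchy's formula, the coefficient of $z^{-n}$ in the Laurent series of $f$ vanishes for all $n>2/\epsilon$.
\end{proof}

The sharp constant comes from the next inequality.

\begin{proposition}\label{pro:quadrant}
Let $Q=\{(x,y)\in\R^2\;|\;x\geq0,\ y\geq0\}$, let $a$ be a positive continuous function on $Q$, and put $b=\sqrt{1+a^2}$. Let $\rho:Q\to[0,\infty)$ be a proper, positive, locally Lipschitz function such that
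\[
\rho\geq x\qquad\text{and}\qquad\frac{\rho_x^2}{b^2}+\frac{\rho_y^2}{a^2}\leq1\quad\text{a.e.}
\]
Then there is a constant $C$ such that, for all $R\geq1$,
\[
\int_{\{\rho<R\}}\frac{ab}{\rho^2}\,dx\,dy\geq\log R-C.
\]
\end{proposition}

\begin{proof}
We construct a divergence-free field in $Q\times(0,\infty)$ whose flux through the graph of $\rho$ is bounded by the integral above. For $X=(\xi,\eta)\in Q-\{0\}$ put
\[
s=|X|,\qquad c=\sqrt{1+\eta^2},\qquad\lambda=\frac{\eta}{c\,s^3},\qquad\psi=\frac{c\,\xi}{s}.
\]
Differentiating, we find
\[
Z:=(-\psi_\eta,\psi_\xi)=\lambda\,\big(\xi(1-\xi^2),\,\eta(1+\eta^2)\big).
\]
The field $Z$ is divergence-free. As $\psi=1$ on $\{\eta=0\}$ and $\psi=0$ on $\{\xi=0\}$, its outward flux through every quarter circle $\{s=\epsilon\}$ is $1$. Define
\[
\kappa=\lambda\,(1+\xi^2),\qquad Y=Z+\kappa X=\lambda\,\big(2\xi,\,\eta(2+s^2)\big).
\]

\begin{claim}\label{cl:pointwise}
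If $a>0$, $b=\sqrt{1+a^2}$ and $\nu_1^2/b^2+\nu_2^2/a^2\leq1$, then the vector $\nu=(\nu_1,\nu_2)$ satisfies $\langle Y,\nu\rangle-\kappa\leq ab$ on $Q-\{0\}$.
\end{claim}

Indeed, $\nu_2\leq a$ and
\[
2\langle X,\nu\rangle\leq2\sqrt{b^2\xi^2+a^2\eta^2}=2\sqrt{\xi^2+a^2s^2}\leq1+\xi^2+a^2s^2.
\]
Therefore
\begin{align*}
\langle Y,\nu\rangle-\kappa&=\lambda\big(2\langle X,\nu\rangle-1-\xi^2+\eta s^2\nu_2\big)\\
&\leq\lambda s^2(a^2+a\eta)=\frac{\eta}{s}\cdot\frac{a(a+\eta)}{c}\leq ab,
\end{align*}
because $\eta\leq s$ and $a+\eta\leq\sqrt{a^2+1}\sqrt{1+\eta^2}=bc$. This proves the claim.

In $Q\times(0,\infty)$ minus the $t$-axis, consider the smooth field
\[
W(x,y,t)=\frac1{t^2}\big(Y(X),\kappa(X)\big),\qquad X=\frac{(x,y)}{t}.
\]
Then
\[
t^3\,{\rm div}\,W={\rm div}\,Y-2\kappa-\langle X,\nabla\kappa\rangle={\rm div}\,Z=0,
\]
and $W$ is tangent to the planes $\{x=0\}$ and $\{y=0\}$.

Fix $t_0>\rho(0,0)$ and $\epsilon_0>0$ such that $\rho<t_0$ whenever $|(x,y)|\leq\epsilon_0t_0$. It is enough to consider $R>t_0$. Take $0<\epsilon<\epsilon_0t_0/R$ and apply the divergence theorem on the bounded region
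\[
U=\{(x,y,t)\;|\;(x,y)\in Q,\ \max\{t_0,\rho(x,y)\}<t<R,\ |X|>\epsilon\}.
\]
Besides the two coordinate planes, its boundary has the following parts.
\begin{itemize}
\item The cone $\{|X|=\epsilon,\ t_0<t<R\}$, which does not meet the graph of $\rho$. Since $Y-\kappa X=Z$, the flux entering $U$ through it is $\int_{t_0}^Rdt/t=\log(R/t_0)$.
\item The bottom $\{t=t_0\}$. The flux entering through it is at least the integral of $\kappa$ over $\{X\in Q\;|\;\epsilon<|X|\leq\epsilon_0\}$.
\item The top $\{t=R\}$. Since $\rho\geq x$, the flux leaving through it is at most the integral of $\kappa$ over $\{X\in Q\;|\;|X|>\epsilon,\ \xi\leq1\}$.
\item The graph of $\rho$ over $\{t_0<\rho<R\}$. The flux leaving through it is $\int\rho^{-2}(\langle Y,\nabla\rho\rangle-\kappa)\,dx\,dy$, which is at most $\int\rho^{-2}ab\,dx\,dy$ by Claim \ref{cl:pointwise}.
\end{itemize}
Consequently
\[
\log\frac R{t_0}\leq\int_{\{\rho<R\}}\frac{ab}{\rho^2}\,dx\,dy+\int_{Q\cap\{|X|>\epsilon_0,\ \xi\leq1\}}\kappa\,d\xi\,d\eta.
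\]
The last integral does not depend on $R$, and it is finite because $\kappa\leq2/s^3$ when $\xi\leq1$.
\end{proof}

We can now finish the proof of Theorem II. Let $n=\sum_i\max\{n_i-2,0\}$. By Claim \ref{cl:mero} and (Q2), $\Rcal-\{p\}$ contains $n$ pairwise disjoint half-planes which are closed in $\Rcal$. Let $H\equiv\{x\geq0\}$ be one of them and let $\rho={\rm dist}_g(p,\cdot)$. The function $\rho$ is proper on $H$, because $H$ is closed and $g$ is complete. A path from $p$ to a point of $H$ enters $H$ for the last time through $\{x=0\}$, so $\rho\geq x$ on $H$ by \eqref{eq:lip}. Finally, $|\nabla\rho|_g\leq1$. In view of \eqref{eq:g}, Proposition \ref{pro:quadrant} applies to both quadrants of $H$. Adding over the $2n$ quadrants,
\begin{align*}
2n\log R-C&\leq\int_{\{1<\rho<R\}}\frac{dA_g}{\rho^2}\leq\frac{V(R)}{R^2}+2\int_1^R\frac{V(r)}{r^3}\,dr\\
&\leq\big(2\Theta+o(1)\big)\log R.
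\end{align*}
Hence $n\leq\Theta$.

If $N$ is a plane, then $\Rcal=\C$ and $\Phi$ is a polynomial differential. If its degree is $d$, it has a pole of order $d+4$ at infinity, so $d+2\leq\Theta$. Theorem II is proved.

\begin{remark}
We only used that the $(2,0)$-part of $g$ is holomorphic. Therefore Theorems I and II also hold for every harmonic immersion of an open Riemann surface $\Rcal$ into a Riemannian manifold of any dimension, provided the induced metric $g$ is complete. One takes $N=(\Rcal,g)$.
\end{remark}

\section{Optimality. Proof of Theorem III}\label{sec:thIII}

In each example we prescribe $\Rcal$, $\Phi$ and the area form $ab\,dx\,dy$, and Claim \ref{cl:recipe} provides a metric $g$ for which the identity is harmonic. Note that $ab$ is an increasing function of $a$. By \eqref{eq:g}, the Dirichlet energy of a function $u$ on $(\Rcal,g)$ is
\begin{equation}\label{eq:energy}
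\mathcal E(u)=\int\Big(\frac ab\,u_x^2+\frac ba\,u_y^2\Big)dx\,dy.
\end{equation}

\subsection{Proof of Item (i)}

Put $m_j=4^j/v(2^{j-1})$ for $j\geq1$, so that $\sum m_j<\infty$. Choose numbers $\tau_j\in(0,1]$ whose partial sums $s_j=\tau_1+\cdots+\tau_j$ tend to infinity so slowly that the numbers $\delta_j=m_js_j$ are summable. In the $w$-plane consider the rectangles
\[
Q_j=\{|x|\leq X_j,\ |y|\leq Y_j\},\qquad Q_j^+=\{|x|\leq X_j+\delta_j,\ |y|\leq Y_j+\delta_j\},
\]
where $X_1=Y_1=1$, $Y_{j+1}=Y_j+\delta_j+\tau_j$, and
\[
X_{j+1}=X_j+\delta_j+\tau_j\ \text{ for }N_1,\qquad X_{j+1}=X_j+\delta_j+2^{-j}\ \text{ for }N_2.
\]
Let $\Rcal=\bigcup Q_j$ and $\Phi=dw^2/4$. In the first case $\Rcal=\C$. In the second, $\Rcal$ is a strip, hence conformally $\D$. In both cases $X_{j+1},Y_{j+1}\leq Cs_j$.

Write $F_j=Q_j^+-Q_j$ and $G_j=Q_{j+1}-Q_j^+$. In the second case define
\[
u_j=\min\big\{2^j(X_{j+1}-|x|),\ (Y_{j+1}-|y|)/\tau_j\big\}\quad\text{on }G_j,
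\]
and extend it continuously by $1$ on $Q_j^+$ and by $0$ outside $Q_{j+1}$. Let $T_j\subset G_j$ be the set where the minimum is given by the second term, so that $|T_j|\leq C\tau_j$. In the first case put $T_j=\emptyset$.

Set $a_0=2^j/\delta_j$ on $F_j$, $a_0=1$ on $T_j$, and $a_0=0$ elsewhere, and put $b_0=\sqrt{1+a_0^2}$. Choose a smooth function $a>a_0$ on $\Rcal$ such that
\begin{equation}\label{eq:excess}
\int_{F_j\cup G_j}(ab-a_0b_0)\,dx\,dy\leq4^{-j}\quad\text{for all }j.
\end{equation}
Let $g$ be given by \eqref{eq:g}, and take $p=0$.

{\em Completeness and area.} A path crossing $F_j$ has length at least $2^j$. So $g$ is complete, and $B_r\subset Q_j^+$ for $r\leq2^j$. We have $a_0b_0\leq a_0^2+1$ and $|F_i|\leq C\delta_is_i$, and also $4^is_i/\delta_i=v(2^{i-1})$. Therefore, for $2^{j-1}\leq r\leq2^j$,
\[
V(r)\leq C\sum_{i=1}^j\big(v(2^{i-1})+i\big)\leq Cv(2^{j-1})\leq Cv(r).
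\]
Here we used that $v(2t)\geq4v(t)$.

{\em The plane $N_1$ is hyperbolic.} Let $\Sigma=\{|x|\leq1\}$. Since $a/b\leq\min\{1,ab\}$ and $|\Sigma\cap F_j|=4\delta_j$, \eqref{eq:excess} shows that $I=\int_\Sigma(a/b)\,dx\,dy$ is finite. If $u$ has compact support and equals $1$ on $Q_1$, then by \eqref{eq:energy}
\[
4\leq\int_\Sigma|u_y|\,dx\,dy\leq\sqrt{I\,\mathcal E(u)}.
\]
So $Q_1$ has positive capacity.

{\em The plane $N_2$ is parabolic.} On $T_j$ the function $u_j$ depends only on $y$, and $b/a\leq\sqrt2$. On $G_j-T_j$ it depends only on $x$, and $\int_{G_j-T_j}(a/b)\,dx\,dy\leq4^{-j}$ by \eqref{eq:excess}. Hence
\[
\mathcal E(u_j)\leq\sqrt2\,|T_j|/\tau_j^2+1\leq C/\tau_j.
\]
For $k<l$, the function $\sum_{j=k}^l\tau_ju_j\big/\sum_{j=k}^l\tau_j$ has compact support and equals $1$ on $Q_k$. Its energy is at most $C/\sum_{j=k}^l\tau_j$, which tends to $0$ as $l\to\infty$.

\subsection{Proof of Item (ii)}

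Let $\Rcal=\C$ and $\Phi=z^{q-2}dz^2$, with natural parameter $w=(4/q)z^{q/2}$. The functions $|x|$ and $|y|$ are single valued, and $\C$ is the union of $2q$ quadrants. Put
\[
\rho_0=\max\big\{1,\,|x|,\,\sqrt{|y|}\big\}.
\]
Let $a_0=1/(2\sqrt{|y|})$ on the set $\{|y|>\max\{1,x^2\}\}$, let $a_0=0$ elsewhere, and put $b_0=\sqrt{1+a_0^2}$. Choose a smooth positive area form on $\C$ which is at least $a_0b_0\,dx\,dy$ and exceeds it by a form of finite integral. The resulting metric $g$ has $a\geq a_0$ and $b\geq1$, so $|\nabla\rho_0|_g\leq1$ almost everywhere. Since $\rho_0$ is proper, $g$ is complete. Moreover $B_{r-1}\subset\{\rho_0<r\}$ for the balls about the origin, so
\[
V(r-1)\leq C+2q\int_1^{r^2}\sqrt y\cdot\frac1{2\sqrt y}\sqrt{1+\frac1{4y}}\;dy=q\,r^2+O(\log r).
\]
Thus $\Theta\leq q$, and equality holds by Theorem II.

\subsection{Proof of Item (iii)}

Take the graph with two vertices joined by three edges of length $1$. Along each of its three cycles attach a flat cylinder of circumference $2$ and height $1$. The result is a pair of pants, which carries a holomorphic quadratic differential $\Phi$ with two simple zeros. Its natural coordinate $x$ is the height on the cylinders. Glue copies of these pants following the trivalent tree, and call the resulting surface $\Rcal$.

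The gluing can be done so that $\Rcal$ is a regular covering of the double of the pants, with deck group free of rank two. This group is not amenable, so $\Rcal$ carries non-constant bounded harmonic functions \cite{LS} and is hyperbolic. Choose an area form of finite integral, and let $g$ be given by Claim \ref{cl:recipe}. A divergent path crosses infinitely many cylinders, so it has infinite $\mu$-measure. By \eqref{eq:lip}, $g$ is complete. Theorem III is proved.

\section{Minimal and maximal graphs}\label{sec:graphs}

Let $u:N\to\R$ be a smooth function whose graph is minimal in $N\times\R$, or spacelike and maximal in $N\times\R_1=(N\times\R,\,g-dt^2)$. Let $\Rcal$ be the graph with the conformal structure of the induced metric $g\pm du^2$. The inclusion of $\Rcal$ in the product is conformal and harmonic. So $u$ is harmonic on $\Rcal$, and the projection $\Rcal\to N$ is a harmonic diffeomorphism with Hopf differential
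\begin{equation}\label{eq:hopfgraph}
\Phi=\mp(\partial u)^2.
\end{equation}
Theorem I therefore gives the parabolicity of $\Rcal$ under its hypotheses on $N$. No completeness of the graph is needed in the Lorentzian case. Theorem II gives more.

\begin{corollary}\label{co:bernstein}
Let $N$ be a complete non-compact surface of finite topology with $\Theta(N)<\infty$, and let $u$ define an entire minimal or maximal graph $\Rcal$ over $N$. Then $\Rcal$ is a finitely punctured compact Riemann surface, $\partial u$ is meromorphic at the punctures, and the orders $k_i$ of its poles satisfy
\[
\sum_i(k_i-1)\leq\frac{\Theta(N)}2.
\]
If $N$ has one end and $\Theta(N)<2$, then $u$ is constant.
\end{corollary}

\begin{proof}
The first part follows from \eqref{eq:hopfgraph} and Theorems I and II. Under the last hypotheses $\partial u$ has at most one pole, and it is simple. The residue theorem excludes it. So $u$ extends harmonically to a compact surface, and it is constant.
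\end{proof}

The constant $2$ cannot be improved. Let $N=(\C,g)$ be the plane in Theorem III-(ii) with $q=2$, so that $\Theta(N)=2$. The functions $x$ and $y$ are single valued and harmonic on $\C$, and by \eqref{eq:g}
\[
g+dy^2=b^2|dw|^2,\qquad g-dx^2=a^2|dw|^2.
\]
Hence $({\rm Id},y):\C\to N\times\R$ and $({\rm Id},x):\C\to N\times\R_1$ are conformal harmonic immersions. They are a non-constant entire minimal graph and a non-constant entire maximal graph over $N$.

\end{document}
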